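# Complex bounds for Lorenz maps of arbitrary combinatorial type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaidashev and Gorbovickis proved complex a priori bounds for analytic Lorenz maps of bounded combinatorial type with real bounds. We prove that real bounds, in the form of Koebe space, imply complex bounds for every combinatorial type and every critical exponent α > 1. The constants do not depend on the combinatorics, and the real bounds are needed only along a subsequence of levels.

## 1. Results

Fix $\alpha>1$; all constants may depend on it. We use the setting of [GG].

A *Lorenz map* $f:[0,1]\setminus\{c\}\to[0,1]$ fixes $0$ and $1$ and has two increasing branches $f_\pm(x)=\eta_\pm(|x-c|^\alpha)$, where $\eta_\pm$ are analytic diffeomorphisms. It is *renormalizable* if there is an open interval $C\ni c$, with closure in $(f_+(c),f_-(c))$, whose first return map is a Lorenz map without interior fixed points and with $c$ in the closed image of each branch. Rescaling the return map to the largest such $C$ gives $\mathcal Rf$. Its *type* is the order of the iterates of the two components $C_\pm$ of $C\setminus\{c\}$. The type is *monotone* if each $C_\pm$ stays on the opposite side of $c$ until it returns. We write $C_n$ for the interval corresponding to $\mathcal R^nf$, and $m_\pm$ for its two return times.

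The roots $\rho_+(t)=t^{1/\alpha}$ and $\rho_-(t)=-(-t)^{1/\alpha}$ map the closed upper half-plane $\overline{\mathbb H}$ onto the sector $\Sigma^+=\{0\le\arg z\le\pi/\alpha\}$ and its mirror image $\Sigma^-$. We write $f\in\mathbf L_r$ if:

- each $f_\pm^{-1}$ extends univalently to the $r$-neighbourhood of its real domain, slit along the rest of $\mathbb R$;
- $f_\pm^{-1}=c+\rho_\pm\circ\chi_\pm$, with $\chi_\pm$ univalent on the $r$-disk about $f_\pm(c)$.

A Lorenz map $F$ has **complex bounds $\nu$** if $F\in\mathbf L_\nu$, $c\in[\nu,1-\nu]$, and $F$ has a power-like extension of the following kind. There is a real-symmetric topological disk $D\supset[0,1]$ of diameter at most $1/\nu$. Each $F_\pm^{-1}$ extends univalently to $D$ slit along two real rays, and the images $U_\pm$ satisfy
$$\operatorname{mod}(U_-\cup U_+,D)\ge\nu .$$
Here mod is the supremum of the moduli of separating annuli. The class $\mathbf H(\nu)$ of [GG] is defined in the same way, but with the modulus of $U_\pm$ measured in the slit domain $F_\pm(U_\pm)$.

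### Previous results

A map $f$ has *$(\delta,\Delta)$-bounds of level $n$* if $c\in[\delta,1-\delta]$ and $|\eta_\pm''/\eta_\pm'|\le\Delta$ for each $\mathcal R^kf$, $k\le n$. Real bounds were established for classes of monotone types in [MW1, G]. They can fail even for stationary type [MW2]. The best complex bounds for Lorenz maps that I know of are the following.

**Theorem [GG].** *Let $\Theta$ be a finite set of types. Suppose $f\in\mathbf L_r$ is $n+1$ times renormalizable with types in $\Theta$, has $(\delta,\Delta)$-bounds of level $n$, and $n\ge n_0(r,\delta,\Delta,\Theta)$. Then $\mathcal R^nf\in\mathbf H(\nu)$, with $\nu=\nu(\delta,\Delta,\Theta)$.*

For unimodal maps, bounded type is due to Sullivan (see [MS], and [L] for a recent short proof). The restriction on the type was removed in [LvS, LY, GS]. See [GY] for non-integer exponents, [CST] for multimodal maps, and [Y] for critical circle maps. These results concern continuous maps.

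### New results

Call a level $n\ge1$ **$(\delta,\tau)$-good** if $f$ is $n+1$ times renormalizable and:

1. the critical point of $\mathcal R^nf$ lies in $[\delta,1-\delta]$;
2. both maps $f^{m_\pm-1}$ on $f(C_{n,\pm})$ extend to diffeomorphisms onto the $\tau|C_n|$-neighbourhood $T_n$ of $C_n$.

**Theorem A.** *For all $\delta,\tau>0$ there is $\nu>0$, and for every $r>0$ there is $N$, with the following property. If $f\in\mathbf L_r$, the level $n$ is $(\delta,\tau)$-good, and at least $N$ earlier levels are $(\delta,\tau)$-good, then $\mathcal R^nf$ has complex bounds $\nu$.*

Nothing is assumed about the combinatorics, or about the geometry at the other levels. In particular, a map with infinitely many good levels has complex bounds $\nu$ at all but finitely many of them.

**Theorem B.**

*(a) Let $f\in\mathbf L_r$ be $n+1$ times renormalizable with $(\delta,\Delta)$-bounds of level $n$. Suppose that for each $1\le k\le n$ either the $k$-th renormalization is monotone or $|C_k|\ge\beta|C_{k-1}|$. If $n\ge n_0(r,\delta,\Delta,\beta)$, then $\mathcal R^nf$ has complex bounds $\nu(\delta,\Delta,\beta)$.*

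*(b) The theorem of [GG] holds verbatim when $\Theta$ is the union of a finite set and the infinite set of all monotone types.*

Membership in $\mathbf H(\nu)$ forces the critical values of $\mathcal R^nf$ away from its critical point, and I do not claim it in the generality of Theorem A. Nor do I claim that $(\delta,\Delta)$-bounds give Koebe space for every type.

### Method

We cut an inverse branch of the renormalization into blocks, each a root composed with a map of bounded distortion. The number of blocks is unbounded, but we do not need to count them or analyse parabolic cascades. Outside a fixed disk, every block gains a definite factor in Julia's inequality. The competing factor, a real derivative, grows subexponentially, since otherwise there would be an attracting cycle.

Poincaré neighbourhoods go back to Sullivan. Inequality (3) below is a form of the almost-Schwarz lemmas of [FM, GG]. Lemma 9 combines classical ideas of Schwartz and Pliss. The use of the root at large scales in §4 is related to arguments in [LvS, L].

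## 2. Real inverse branches

Translate so that $c=0$, and fix $n\ge1$ with $f$ being $n+1$ times renormalizable. Write
$$C=C_n=(p,q),\quad F_\pm=f^{m_\pm}|C_\pm,\quad v_\pm=F_\pm(0),\quad c_j^\pm=f^j(0^\pm).$$
Then $p<v_+<0<v_-<q$, and the orbits of $p$ and $q$ avoid $C$. For each sign, the intervals $f^j(C_\pm)$, $0<j<m_\pm$, are disjoint from $C$ and from each other. They, and $C_\pm$, contain iterated preimages of $0$. We often use the following fact.

> **No traps.** An open interval containing an iterated preimage of $0$ cannot be mapped into itself by an iterate of $f$ that is defined on all of it.

Every statement below has a mirror image, which we also use.

A *letter* is one of the maps $f_\pm^{-1}$, on its closed real domain. A *branch* $H$ is a composition of letters whose domain is a nondegenerate interval. Its *initial piece* $H_j$ consists of the first $j$ letters applied. We write $\tilde H$ for $H$ without its last letter.

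A branch $A$ of length $k$ is *left critical* if its last letter is $f_-^{-1}$ and $A(s)=0$ for some $s=s(A)$. This *singular value* equals $c_k^-$ and is the right endpoint of the domain. Such a branch is determined by $k$. Right critical branches are defined symmetrically. Each endpoint of the domain of a branch is either an endpoint of the ambient interval or the singular value of a critical initial piece.

Let $g_\pm$ be the critical branches extending $F_\pm^{-1}$. Call a critical branch *crossing* if it is defined on $C$.

**Lemma 1.**

*(a) The intervals $H(C)$, for distinct branches $H$ defined on $C$ (including the identity), are disjoint.*

*(b) Both $\tilde g_\pm$ are defined on $C$. A left critical branch $A$ with $\tilde A$ defined on $C$ and $s(A)\in C$ equals $g_-$.*

*(c) A left crossing branch $A$ has length $k<m_-$, and $f^k(C_-)\subset(q,s(A))$. The longer $A$ is, the closer $A(C)$ is to $0$.*

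*(d) The left endpoint of the domain of $g_-$ lies in $C_{n-1}$. Hence $T_n\subset C_{n-1}$ at good levels.*

*Proof.* (a) No $H_j(C)$ contains $p$ or $q$. No $H_j(C)$ with $j\ge1$ lies in $C$, because neither $F_\pm$ is onto $C$. So a point of $H(C)$ determines $H$, as its itinerary up to its first entry into $C$.

(b) Suppose an initial piece of $\tilde g_\pm$ had a singular value in $C$. It would map a subinterval of $C$ onto an interval containing both $0$ and some $f^j(C_\pm)$, $0<j<m_\pm$. That interval would have $p$ or $q$ in its interior, which is impossible. For the second statement, (a) shows that the length of $A$ is the first return time of $0^-$.

(c) By (a), the image of $A$ contains $C_-$. Since $0\in F_-(C_-)$, we get $k\le m_-$, and equality is excluded by $s(A)\notin C$. The inclusion follows from $A(q)\le p$. If $A'$ is a longer left crossing branch, then $(A'(p),0)$ cannot contain $A(0)$, which is a preimage of $0$ of order $k$.

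(d) The branch $g_-$ is a composition of the two inverse branches of level $n-1$, and both occur. The left one fixes the left endpoint of $C_{n-1}$, and the right one is not defined there. ∎

If $f$ has negative Schwarzian derivative, $Sf<0$, then $(H')^{-1/2}$ is concave for every branch $H$. This gives the usual one-sided real Koebe estimates. Moreover $H$ contracts cross-ratios [MS, Ch. IV], so for $x<y<z\le t$ in its domain,
$$\frac{H(z)-H(y)}{H(z)-H(x)}\le\frac{z-y}{z-x}\cdot\frac{t-x}{t-y}.\tag{1}$$
We also use the following elementary estimate. If $L,J$ are adjacent intervals and $|\phi''/\phi'|\le Q$ on their union, then
$$\left|\log\frac{|\phi(L)|}{|\phi(L\cup J)|}-\log\frac{|L|}{|L\cup J|}\right|\le Q|J|.\tag{2}$$
Indeed, the logarithm of the mean slope over an interval is $Q$-Lipschitz in each endpoint.

**Lemma 2.** *Assume $Sf<0$.*

*(a) If $A$ is left critical and $s(A)<q$, then $A(x)>x$ for every $x<p$ in its domain.*

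*(b) If $A$ is left crossing, $B$ is right crossing, and $s(A)<B(q)$, then $A(0)>s(B)$.*

*Proof.* (a) Suppose $A(x)\le x$. Then the image of $A$ contains $C_-$, so its length is at most $m_-$. If the length is smaller, then $s(A)\le p$, and $A^{-1}$ maps $(x,0)$ into itself, a trap. So $A=g_-$.

Let $s$ be the left endpoint of its domain. By Lemma 1(c,d), $(s,p)$ contains some $f^k(C_+)$. As there are no traps,
$$g_-(s)>s.$$
This step does not use $Sf<0$. The mean slopes of $g_-$ on $[s,x]$, $[x,p]$, $[p,0]$ are now $<1$, $\ge1$, $<1$ respectively. This contradicts the concavity of $(g_-')^{-1/2}$.

(b) Apply (a) to $A\circ B$ at $x=s(B)<p$. ∎

## 3. Compactness

For $z\in\mathbb H$ put
$$P(z,x)=\frac{\operatorname{Im}z}{|z-x|^2},\qquad \omega(z,E)=\int_EP(z,x)\,dx .$$
Thus $\omega(z,E)$ is the angle under which $z$ sees the interval $E$. Julia's lemma says that if $\psi:\mathbb H\to\mathbb H$ is holomorphic, and real and analytic near $x\in\mathbb R$, then
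$$\psi'(x)P(\psi z,\psi x)\ge P(z,x).$$
The inequality is strict unless $\psi$ is Möbius. Integration gives $\omega(\psi z,\psi E)\ge\omega(z,E)$.

For a letter $\phi$ of $f\in\mathbf L_r$ we have
$$\phi'(x)P(\phi z,\phi x)\ge P(z,x)-r^{-2}\operatorname{Im}z.\tag{3}$$
This is trivial if $|z-x|\ge r$. Otherwise take $x=0$, map the upper half of the $r$-disk onto $\mathbb H$ by $z/(1+z^2/r^2)$, and apply Julia's lemma.

Let $\mu_n$ be the largest length of $H(C_n)$ over the initial pieces $H$ of $\tilde g_\pm$, including the identity. Put $\mu_0=1$.

**Lemma 3.** *We have $\mu_n\le\mu_{n-1}$. At good levels, $\mu_n\le\mu_{n-1}/(1+\kappa)$ with $\kappa=\kappa(r,\tau)>0$.*

*Proof.* The branches $g_\pm$ are compositions of those of level $n-1$, and the latter send points of $C_{n-1}$ into $C_{n-1}$. So $H(C_n)$, and at good levels $H(T_n)$, has length at most $\mu_{n-1}$. It remains to show that $|H(T_n)|\ge(1+\kappa)|H(C_n)|$.

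For consecutive intervals $L,J,L'$ set
$$\Lambda=\iint_{L\times L'}\frac{dx\,dy}{(x-y)^2}=\log\Big(1+\frac{|L||L'|}{|J|\,|L\cup J\cup L'|}\Big).$$
Divide (3) by $\operatorname{Im}z$, let $z\to y$, and integrate. This shows that a letter decreases $\Lambda$ by at most $r^{-2}|L||L'|$, which is at most $2r^{-2}|J|\Lambda$ when $\Lambda\le1$. We may always shorten $L,L'$ to achieve $\Lambda\le1$.

Now follow the images of $J=C_n$ and of the two components of $T_n\setminus C_n$. A step with $|J|\le r^2/4$ multiplies $\min(\Lambda,1)$ by at least $\exp(-4|J|/r^2)$. The images of $J$ are disjoint, so these factors have product at least $\exp(-4/r^2)$.

There are at most $4/r^2$ other steps. At each of them $|L|,|L'|\ge\Lambda r^2/4$, so Koebe's distortion theorem bounds the new $\Lambda$ from below in terms of the old one and $r$. Hence the final $\Lambda$ is bounded below in terms of $r$ and $\tau$. ∎

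**Convention.** From now on we consider a sequence of pairs $(f,n)$, where $f\in\mathbf L_r$, the level $n$ is good, and the number of good levels below $n$ tends to infinity. We suppress the index and rescale so that $|C|=1$. The word "bounded" and the symbols $\lesssim$, $\asymp$, $o(1)$ refer to this sequence. We freely pass to subsequences and discard finitely many terms. Limits of points and intervals keep their names; limits of maps carry the superscript $\infty$. Put $T=T_n$ and $\mathbb C_K=(\mathbb C\setminus\mathbb R)\cup K$.

Let $n'$ be the middle good level. By Lemmas 1(d) and 3, the rescaled intervals $C_{n'}$ exhaust $\mathbb R$, and $\mu:=\mu_{n'}\to0$. In the original scale, $f(C_{n',\pm})$ lies within $\mu$ of the critical value, so $\chi_\pm$ is asymptotically affine there. Thus on bounded sets $f_\pm$ is $\pm|x|^\alpha$ followed by an asymptotically affine map.

**Lemma 4.** *Write $g_-$ or $g_+$ as $H''\circ\phi\circ H'$. Suppose that $\tilde\phi$ is defined on a bounded open interval $K\supset C\cup\{H'(0)\}$, and that $\phi(H'(0))$ is bounded. Then $\phi=\rho_\pm\circ\psi$, where $\psi$ extends univalently to any given compact subset of $\mathbb C_K$. The maps $(\psi-\psi(0))/\psi'(0)$ subconverge to a univalent map of $\mathbb C_K$ that preserves $\mathbb H$.*

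*Proof.* Work in the original scale and put $H=\tilde\phi$. Since $H'(0)\in K\subset C_{n'}$, the branch $H''\circ\phi$ is a composition of inverse branches of level $n'$. Hence $|H_j(K)|\le\mu$ for all $j$.

Suppose that $E\subset K$ is an interval with $\sum_j|H_j(E)|\le Q$, and that $\omega(z,E)\ge2\theta$. Put $z_j=H_j(z)$. As long as $\omega(z_j,H_jE)\ge\theta$, the point $z_j$ lies within $|H_jE|/\sin\theta=o(1)$ of $H_jE$, so the next letter is defined at $z_j$. Integrating (3) gives, for every interval $E'\subset K$,
$$\omega(z_j,H_jE')\ge\omega(z,E')-\frac{\mu Q}{r^2\sin\theta}.$$
Taking $E'=E$ shows by induction that all of this holds to the end of $H$.

Apply this first with $E=C$, $Q=1$ and $z=i|C|$. Let $K'$ be a compact subinterval of $K$, fixed in the rescaled coordinate. Then $z_j$ sees both components of $H_j(K\setminus K')$ under definite angles. Therefore
$$|H_jK'|\lesssim\operatorname{Im}z_j\lesssim|H_jC|.$$
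So we may apply the argument again with $E=K'$ and any fixed $\theta$. This extends $H$ univalently to any compact subset of $\mathbb C_K$.

The image is $o(1)$-close to $H(H'(0))=f(\phi(H'(0)))$, and hence to the critical value. We can therefore take $\psi$ to be $\chi_\pm\circ H$, rescaled. Normalized univalent maps form a compact family, which gives the last statement. ∎

Since $\phi$ can be chosen arbitrarily in each term of the sequence, Lemma 4 is uniform in $\phi$.

In particular $g_\pm=\rho_\pm\circ h_\pm$, and Lemma 4 applies with $K=T$. The map $h_+$ sends $[v_+,q]$ onto $[0,q^\alpha]$, and similarly for $h_-$. Hence $h_\pm$ themselves converge to univalent maps $h_\pm^\infty$ of $\mathbb C_T$.

**Reduction.** It follows that $\mathcal R^nf\in\mathbf L_{\tau/2}$. Also,
$$Sg_\pm=Sh_\pm+\tfrac12(1-\alpha^{-2})(h_\pm'/h_\pm)^2 .$$
We have $Sh_\pm^\infty\ge0$ by Julia's lemma, and $|h_\pm'/h_\pm|\gtrsim1$ on $\overline C$. So $\mathcal R^nf$ has negative Schwarzian derivative.

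Both conclusions therefore hold at every good level preceded by $N_1(r,\delta,\tau)$ good levels. Replace $f$ by the first such renormalization; later good levels remain good. Thus **we may assume that $r=\tau/2$ and $Sf<0$**. If Theorem A failed, there would be a sequence as above whose $k$-th term does not have complex bounds $1/k$. It suffices to find uniform complex bounds along a subsequence.

We record one more fact. If $\psi$ is holomorphic on $\mathbb C_K$ and $\operatorname{Im}\psi\ge0$ on $\mathbb H$, then
$$\text{the nonzero real fixed points of }\rho_\pm\circ\psi\text{ are isolated.}\tag{4}$$
Otherwise $\psi(z)=\pm(\pm z)^\alpha$, which does not map $\mathbb H$ into $\overline{\mathbb H}$.

## 4. Construction of the domain

Choose $M$ with $|h_\pm^\infty|\le M$ on $[p-\tau/2,q+\tau/2]$. Fix $R>\max(2,M)$ such that
$$\omega(Z,[-\delta,0])\ge2\,\omega(Z^\alpha,[-M,M])\quad\text{for }Z\in\operatorname{int}\Sigma^+,\ |Z|\ge R.\tag{5}$$
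This is possible. With $t=\arg Z$ and $|Z|$ large, the two angles are comparable to $|Z|^{-1}\sin t$ and $|Z|^{-\alpha}\sin\alpha t$, and $\sin\alpha t\le\alpha\sin t$.

**Proposition 5.** *After possibly reflecting, there are a fixed interval $I=(-w,u)\supset[p,R]$ and a fixed compact set $X\subset\mathbb H\cup I$ such that $g_\pm$ extend to the upper half-disk with diameter $I$ and map it into $X$.*

The extensions are compositions of the extended letters, so they are univalent. The proposition is proved in §§5–6.

*Proof of Theorem A.* By Lemma 2(a) and (4), there is $p_1$ with
$$\max(-w,p-\tau/2)<p_1<p,\qquad g_-^\infty(p_1)>p_1.$$
Put $E=(p_1,0)$. Let $D_\theta$ be the union of $E$, the set $\{\omega(z,E)>\theta\}$, and its complex conjugate. Let $D$ be the union of $D_\theta$ and the open disk with diameter $I$. It is star-shaped about the midpoint of $E$. Choose $\theta$ so small that $D$ contains $X$ and $\Sigma^+\cap\{|Z|\le R\}$; both are compact subsets of $\mathbb H\cup I$.

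We claim that $g_\pm^\infty$ map $\overline{D_\theta}\cap\overline{\mathbb H}$ into $D$.

The map $g_-^\infty$ sends $\overline E$ onto a proper subinterval of $\overline E\subset I$. So for nonreal $z$,
$$\omega(g_-^\infty z,E)>\omega(g_-^\infty z,g_-^\infty E)\ge\theta .$$

Now let $Z=g_+^\infty(z)$. If $|Z|\le R$, then $Z\in D$. Otherwise $z$ is nonreal, and (5) gives
$$\omega(Z,E)\ge2\omega(h_+^\infty z,h_+^\infty E)\ge2\theta .$$
This proves the claim.

The convergence $h_\pm\to h_\pm^\infty$ is uniform on $\overline{D_\theta}\subset\mathbb C_T$. Together with Proposition 5, this shows that $g_\pm$ map $D\setminus\mathbb R$ into a fixed compact subset of $D$. Let $U_\pm$ be the image of $D$ slit along the real points outside the interior of the domain of $g_\pm$. Then $\operatorname{mod}(U_-\cup U_+,D)$ is bounded below. Since $D$ is fixed and $\mathcal R^nf\in\mathbf L_{\tau/2}$, we have uniform complex bounds. ∎

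## 5. A pair of invariant real intervals

After possibly reflecting, we may assume that
$$A(0)>-4R\quad\text{for every left crossing branch }A\text{ with }s(A)<4R.\tag{6}$$
Indeed, if (6) and its mirror image both failed, there would be crossing branches with $s(A)<4R\le B(0)$ and $A(0)\le-4R<s(B)$. This contradicts Lemma 2(b).

Suppose first that no left crossing branch has $s(A)<2R$. Then $\tilde g_\pm$ are defined on $K=(p-\tau,2R)$, and $h_\pm$ converge on $\mathbb C_K$. By Lemma 2(a) and (4), choose $-w\in(p-\tau,p)$ and $u\in(R,2R)$ with $g_-^\infty(-w)>-w$ and $g_+^\infty(u)<u$. All real values of $g_\pm^\infty$ on the closed half-disk then lie in $I$, and Proposition 5 follows.

In the remaining case, let $A_*$ be the left crossing branch with $s(A_*)<2R$ for which $A_*(C)$ is leftmost.

**Lemma 6.** *Some left crossing initial piece $A^0$ of $A_*$ has $s(A^0)<4R$ and $|A^0(C_-)|\gtrsim1$.*

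*Proof.* List the left critical initial pieces of $A_*$ with singular value less than $4R$ as $A_1,\dots,A_k=A_*$, in order of length. Put
$$J_i=A_i(C_-)=(x_i,y_i),\qquad z_i=A_i(s(A_*)).$$
Suppose, for a contradiction, that $\varepsilon=\max|J_i|\to0$. By (6) and Lemma 1, the $J_i$ are disjoint subintervals of $[-5R,p]$, ordered from left to right.

Write $A_{i+1}=E_i\circ A_i$. Then $E_i$ is left critical, has length less than $m_-$, and has singular value $s_i\le0$. Hence $z_i\le s_i\le p$. The branch $\tilde E_i$ is defined on $[x_i,q]$: a singular value of one of its left critical initial pieces cannot lie in $C$, and one in $(x_i,p]$ would give an extra member of the list. Likewise $\tilde A_1$ is defined on $[p,4R]$.

*Step 1: $\sum|J_i|\gtrsim1$.* Let $\xi_i=(z_i-y_i)/(z_i-x_i)$, and let $\tilde\xi_i$ be the same ratio for the images of these three points under $f_-$. By (1),
$$\tilde\xi_1\le\frac{2R}{2R+|p|}\cdot\frac{4R+|p|}{4R}\le\frac{4R+\delta}{4R+2\delta}<1,\qquad \tilde\xi_{i+1}\le\xi_i(1+|J_i|).$$
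The map $f$ has bounded nonlinearity on $[-5R,p]$, so (2) gives $\xi_i\le\tilde\xi_i\exp O(|J_i|)$ for $i<k$. Finally $z_k=0$, so $\tilde\xi_k=(1+o(1))(y_k/x_k)^\alpha\to1$. Step 1 follows.

*Step 2: one branch accounts for a definite part of the sum.* Write $E_i=\rho_-\circ\psi_i$ and $d_i=s_i-x_i$. Concavity of $(\tilde E_i')^{-1/2}$ on $[x_i,q]$ gives
$$\psi_i'(y')\lesssim\psi_i'(y)\qquad(x_i\le y\le y'\le s_i).$$
The mean slope of $\psi_i$ on $[x_i,s_i]$ is $|x_{i+1}|^\alpha/d_i\asymp1/d_i$. Compare it with the mean slopes on the initial subinterval $J_i$ and on the terminal subinterval $E_i^{-1}(C_-)$. We obtain
$$|J_i|\lesssim d_i|J_{i+1}|,\qquad |E_i^{-1}(C_-)|\gtrsim d_i .$$

By the first inequality, there is a fixed $d>0$ such that the indices with $d_i<d$ contribute at most half of $\sum|J_i|$. For distinct branches $E_i$, the intervals $E_i^{-1}(C_-)$ are distinct iterates of $C_-$, hence disjoint. By the second inequality, only boundedly many distinct branches occur with $d_i\ge d$. So some branch $E$ satisfies
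$$\sum_{i:\,E_i=E}|J_i|\gtrsim1.$$

*Step 3.* The indices with $x_{i+1}-x_i>\sqrt\varepsilon$ contribute only $O(\sqrt\varepsilon)$ to this sum. On the remaining $J_i$ we have $E(x)=x+o(1)$. Thus there are four points of $[-5R,p]$, at definite mutual distances, whose cross-ratio is changed by $o(1)$ under $E^{-1}$.

But $E^{-1}$ is an iterate of $f$. Its first step is asymptotic to $-|x|^\alpha$ up to an affine map, so it expands this cross-ratio by a definite factor. The later steps do not decrease it. This is a contradiction. ∎

**Lemma 7.** *There are a constant $\gamma>0$, bounded numbers $a<p$ and $b\ge R$, and numbers $a^*\le a-\gamma$ and $b^*\ge b+\gamma$, such that:*

- *every left crossing $A$ with $s(A)<b^*$ satisfies $A(0)\ge a$ and $A(p)\ge a^*$;*
- *every right crossing $B$ with $s(B)>a^*$ satisfies $B(0)\le b$ and $B(q)\le b^*$.*

*Proof.* Put $a=A^0(0)$ and $a^*=A^0(p)$. If no right crossing branch has singular value greater than $a^*$, put $b=R$ and $b^*=2R$. Otherwise let $B^0$ be the shortest such branch, and put
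$$b=\max(R,B^0(0)),\qquad b^*=\max(2R,B^0(q)).$$
The second assertion holds by Lemma 1(c). The number $a$ is bounded by (6). The number $b$ is bounded because the mirror image of Lemma 2(b) gives $B^0(0)<s(A^0)<4R$.

For the first assertion, it suffices to show that $A(C)$ is not to the left of $A^0(C)$. If $s(A)<2R$, this follows from the choice of $A_*$ and Lemma 1(c). If $s(A)<B^0(q)$, then $A(0)>s(B^0)>A^0(p)$ by Lemma 2(b).

It remains to show that $|B^0(C_+)|\gtrsim1$. Put $s=s(B^0)$. We claim that $s$ is bounded and that $\tilde B^0$ is defined a definite distance to the left of $s$.

By minimality, $\tilde B^0$ is defined on $[a^*,q]$. If $s\ge a$, the claim follows from Lemma 6.

Otherwise $s\in A^0(C_-)$. Then the orbit of $0^+$ first returns to $C$ after passing through $A^0(C)$, so $g_+=B^0\circ A^0$. Since the level is good, $A^0$ is defined on $T$ and $\tilde B^0$ is defined on $A^0(T)$. By Koebe, the $A^0$-images of $(p-\tau/2,p)$, $C_-$ and $C_+$ have comparable lengths. The second length is $\gtrsim1$ and the third is at most $4R$. The claim follows.

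Concavity now gives $(\tilde B^0)'(y')\gtrsim(\tilde B^0)'(y)$ for $s\le y\le y'\le q$. Hence $|\tilde B^0([0,q])|\gtrsim|\tilde B^0([s,0])|$. Applying the final root gives $B^0(q)-B^0(0)\gtrsim B^0(0)\ge\delta$. ∎

## 6. Proof of Proposition 5

### Blocks

Put
$$I_*^-=(a^*,q),\quad I_*^+=(p,b^*),\qquad Y^-=[a,0],\quad Y^+=[0,b].$$
Fix $g\in\{g_-,g_+\}$ and a sign $\sigma_0$. We decompose $g=\phi_\ell\circ\dots\circ\phi_1$ as follows. Given $\sigma_{i-1}$, apply the remaining letters of $g$ to the interval $I_*^{\sigma_{i-1}}$. The first letter that is not defined on the whole current interval is the last letter of the *block* $\phi_i$, and its sign is $\sigma_i$. Put $x_0=0$ and $x_i=\phi_i(x_{i-1})$.

We claim that $x_i\in Y^{\sigma_i}$, and that $\phi_i\circ\dots\circ\phi_1(C)\subset I_*^{\sigma_i}$ for $i<\ell$. Assume this for $i-1$. The next block does end, at the latest at the last letter of $g$, because that letter is not defined on all of $\tilde g(C)$. The block is a critical branch with singular value in $I_*^{\sigma_{i-1}}$. Up to reflection there are two cases.

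- If $(\sigma_{i-1},\sigma_i)=(-,-)$, then $\phi_i(x)>x$ for $x<p$ in its domain, by Lemma 2(a).
- If $(\sigma_{i-1},\sigma_i)=(+,-)$, then either $\phi_i=g_-$, by Lemma 1(b), or $\phi_i$ is crossing and Lemma 7 applies.

In both cases $\phi_i$, where it is defined, maps $I_*^{\sigma_{i-1}}$ into $I_*^{\sigma_i}$ and $Y^{\sigma_{i-1}}$ into $Y^{\sigma_i}$. This proves the claim. Note also that $|x_i|\ge\delta$ for $0<i<\ell$, since $x_i\notin C$.

Apply Lemma 4 with $K^-=(a-\gamma,q)$ and $K^+=(p,b+\gamma)$. It gives $\phi_i=\rho_{\sigma_i}\circ\psi_i$, with $\psi_i$ of bounded distortion on compact subsets of $\mathbb C_{K^{\sigma_{i-1}}}$.

Each block is bounded on an interval of definite length. In the first case use $[a-\gamma/2,a]$. In the second use $[p/2,0]$ if the block is $g_-$, and $[0,q/2]$ if it is crossing. So the maps $\psi_i$ are uniformly bounded on compact sets. Each limit of them is either a real constant or univalent.

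### Choice of $I$

Only boundedly many distinct blocks have signs $(-,-)$. Indeed, apart from $g_-$ and at most four final blocks, such a block $\phi$ has $\phi^{-1}(C_-)\subset[a,p]$. This interval has length $\gtrsim1$, because $\psi'$ is bounded. For distinct blocks these intervals are disjoint iterates of $C_-$.

We may therefore assume that all these blocks converge. By (4), choose $-w\in(a-\gamma,a)$ such that $\phi^\infty(-w)>-w$ for each of them. Choose $u\in(b,b+\gamma)$ symmetrically.

Put $I=(-w,u)$. Let $\Omega$ be the closed upper half-disk with diameter $I$, and put $\Omega^\pm=\Omega\cap\Sigma^\pm$. Values at real points are understood as limits from $\mathbb H$. We have the following one-step bound.

> **(7)** For each compact $X_1\subset\mathbb H$ there is a compact $X_2\subset\mathbb H\cup I$ such that every block $\phi_i$ maps $\Omega^{\sigma_{i-1}}\cup X_1$ into $X_2$.

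To see this, take any limit of blocks. If it is constant, its value lies in $[a,b]$. Otherwise it takes real values only at real points. Those values lie in $I$, by the two cases above and the choice of $w$ and $u$. Compactness gives (7).

### Definite gain and subexponential loss

**Lemma 8.** *There is $\lambda>1$ such that, for every compact $X_1\subset\mathbb H$, the following holds far enough along the sequence. If $i<\ell$, $z\in X_1$ and $\phi_i(z)\notin\Omega$, then*
$$\phi_i'(x_{i-1})\,P(\phi_i z,x_i)\ge\lambda\,P(z,x_{i-1}).$$

*Proof.* The quotient $\phi'(x)P(\phi z,\phi x)/P(z,x)$ is multiplicative under composition and equals $1$ for affine maps. For $\psi_i$ it is at least $1-o(1)$, by Lemma 4 and Julia's lemma. For the root, say $\rho_+$, it equals
$$\Gamma(\zeta)=\frac{\operatorname{Im}\zeta}{\alpha\operatorname{Im}\zeta^\alpha}\left|\frac{\zeta^\alpha-1}{\zeta-1}\right|^2,\qquad\zeta=\frac{\phi_i(z)}{x_i}.$$
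By Julia's lemma, $\Gamma>1$ inside $\Sigma^+$. It tends to $\infty$ at $0$, at $\infty$, and on the ray $\arg\zeta=\pi/\alpha$. At a real point $\zeta=e^{2t}\neq1$ its limit is
$$\Big(\frac{\sinh\alpha t}{\alpha\sinh t}\Big)^2>1.$$
Since $x_i\in[a,b]$ and $\phi_i(z)\notin\Omega$, the distance $|\zeta-1|$ is bounded below independently of $X_1$. Hence $\Gamma(\zeta)\ge\lambda^2$ for a fixed $\lambda>1$. ∎

**Lemma 9.** *For every $\lambda>1$ there is a constant $Q$ such that*
$$\prod_{i=j+1}^k\phi_i'(x_{i-1})\le Q\lambda^{k-j}\qquad(0\le j\le k<\ell).$$

*Proof.* For $0<i<\ell$ we have $|\psi_i(x_{i-1})|\ge\delta^\alpha$. So $\phi_i$ is defined on a real neighbourhood of $x_{i-1}$ of fixed size, on which $\phi_i'$ and $|\phi_i''/\phi_i'|$ are at most a constant $Q_0$.

Put
$$t_j=1,\qquad t_i=\phi_i'(x_{i-1})\,t_{i-1},\qquad W_i=t_j+\dots+t_i.$$
We always have $W_i\le(1+Q_0)W_{i-1}$. Call $i$ *special* if $W_i>\lambda W_{i-1}$. It suffices to bound the number of special indices. For special $i$ we have $W_i\le Lt_i$, where $L=\lambda/(\lambda-1)$.

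Let $i$ be special, and let $V_i$ be the $\varepsilon$-neighbourhood of $x_i$, for a small fixed $\varepsilon$. We claim that, for $j\le h<i$, the inverse of $\phi_i\circ\dots\circ\phi_{h+1}$ is defined on $V_i$ and maps it into the $2\varepsilon t_h/t_i$-neighbourhood of $x_h$.

This follows by descending induction on $h$. The step from $h+1$ to $h$ stays in the neighbourhood of fixed size, since $t_h/t_i\le L$. It multiplies the radius by at most
$$(t_h/t_{h+1})\exp(4Q_0\varepsilon t_h/t_i).$$
The product of all the exponentials is at most $\exp(4Q_0\varepsilon L)$, which is at most $2$ for small $\varepsilon$.

Choose $N_0$ with $L\lambda^{-N_0}<1/4$. If there were too many special indices, the pigeonhole principle in $[a,b]$ would give special $h<i$ with $|x_h-x_i|<\varepsilon/2$ and at least $N_0$ special indices in $(h,i]$. Then
$$t_h\le W_h\le\lambda^{-N_0}W_i<t_i/4 .$$
So an iterate of $f$ would map $V_i$ into itself. This is a trap, because $x_i$ is a preimage of $0$. ∎

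### Conclusion

Let $z_0\in\Omega^{\sigma_0}\cap\mathbb H$. Put $z_i=\phi_i(z_{i-1})$ and $P_i=P(z_i,x_i)$. Note that $z_i\in\Sigma^{\sigma_i}$.

Suppose that $z_{j-1}\in\Omega$ and $z_j\notin\Omega$. By (7) with $X_1=\emptyset$, the point $z_j$ lies in a fixed compact subset of $\mathbb H$. Thus $P_j\ge\kappa_0$ for a constant $\kappa_0>0$.

Take $\lambda$ from Lemma 8 and then $Q\ge1$ from Lemma 9. Let $X_1$ be the closure of
$$\{z\in\mathbb H\setminus\Omega:\ P(z,x)\ge\kappa_0/Q\text{ for some }x\in[a,b]\},$$
where $[a,b]$ is slightly enlarged within $I$ so as to be independent of the sequence. This is a compact subset of $\mathbb H$.

As long as $z_j,\dots,z_k$ stay outside $\Omega$ and $k<\ell$, induction with Lemmas 8 and 9 gives
$$P_k\ge\frac{\lambda^{k-j}P_j}{\prod_{i=j+1}^k\phi_i'(x_{i-1})}\ge\frac{\kappa_0}{Q},$$
and hence $z_k\in X_1$. Therefore the whole orbit is defined, and $z_k\in\Omega^{\sigma_k}\cup X_1$ for all $k<\ell$. One more application of (7) puts $g(z_0)=z_\ell$ in a fixed compact subset of $\mathbb H\cup I$.

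This treats $\Omega^-$ and $\Omega^+$. The rest of $\Omega$ has compact closure in $\mathbb H\cup\{0\}\subset\mathbb C_T$. There $g_\pm$ converge uniformly, and the limits take values in $\mathbb H\cup[p,q]$. Proposition 5, and with it Theorem A, is proved. ∎

## 7. Proof of Theorem B

### Part (a)

We show that all levels $1\le k\le n$ are $(\delta,\tau)$-good, with $\tau=\tau(\delta,\Delta,\beta)$. By Lemma 1(b) at level $k-1$, we may replace $f$ by $\mathcal R^{k-1}f$ and take $k=1$. In this part the ambient interval has length $1$, and constants depend only on $\delta,\Delta,\beta$. The real bounds give $|\eta_\pm'|\asymp1$.

By symmetry, it suffices to show that $p-s\gtrsim|C|$ whenever $s$ is the singular value of a right critical initial piece $B$ of $\tilde g_\pm$.

*Suppose $|C|\ge\beta$.* Put $L=[s,p]$. The nonempty proper initial pieces of $B$ map $L\cup C$ outside $C$, where $f$ has bounded nonlinearity. The images of $C$ are disjoint. So (2) gives
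$$\frac{|\tilde B(L)|}{|\tilde B(L\cup C)|}\lesssim\frac{|L|}{|L\cup C|}.$$
The left side is $\gtrsim1$, because $\tilde B(L)\supset f(C_+)$.

*Suppose the type is monotone.* (A similar estimate appears in [MW2].) Then $s=c_1^+$ and $g_-=f_-^{-1}\circ f_+^{-(m_--1)}$. Put $L=[s,p]$ and $J=[p,v_-]$, and assume $\varepsilon=|L|/|C|\le1$. Follow the ratio $|L|/|L\cup J|\ge\varepsilon/2$ through $g_-$.

- The maps $\eta_\pm^{-1}$ change it by a bounded total factor, by (2) and disjointness.
- The first root raises it to the power $1/\alpha$.
- The other roots $\rho_+$ are concave and do not decrease it.
- The final root $\rho_-$ divides it by at most $\alpha$.

So the final ratio is $\gtrsim\varepsilon^{1/\alpha}$. It is at most $\varepsilon/\delta$, since $g_-(s)>s$ by the proof of Lemma 2. Hence $\varepsilon\gtrsim1$.

Theorem A now gives (a).

### Part (b)

For a type in a finite set, the return times are bounded. So $|C_\pm|\le|F_\pm(C_\pm)|\lesssim|C_\pm|^\alpha$, and $|C_\pm|\gtrsim1$ relative to the previous level. Thus all levels are good. It remains to bound the modulus in the slit domains, along a sequence as in §§3–6.

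*Step 1. For each $\mathcal R^kf$, $k\le n$, both critical values are at a definite distance from the critical point.*

For the finitely many exceptional types, this follows from the bound just proved. Let $G$ be a map of monotone type, with critical point $0$ and critical values $y_\pm$. Then $G(y_-)\ge0\ge G(y_+)$. Hence $|y_+|\lesssim|y_-|^\alpha$ and $|y_-|\lesssim|y_+|^\alpha$, so $|y_\pm|\gtrsim1$.

*Step 2. Normalize $|C_n|=1$. For each bounded interval $Y$ there is a level $k$ with $|C_k|\lesssim1$ such that the orbits of $C_\pm$ meet $Y$ only inside $C_k$, and $F_\pm$ are bounded iterates of the return map to $C_k$.*

Enlarge $Y$ to contain $\overline C$, and take the largest $k$ with $Y\subset C_k$. Then $|C_{k+1}|\lesssim1$. If $|C_k|\to\infty$, the $(k+1)$-st type is monotone. By Step 1, the return map to $C_k$ sends each point of $Y$ far to the other side of $0$. So the orbits of $C_{k+1,\pm}$ do not meet $Y$ before they return, and we replace $k$ by $k+1$.

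Now $|C_k|\lesssim1$, so $n-k$ is bounded by Lemma 1(d). It remains to bound the return times of a monotone renormalization of a map $G$ whose renormalization interval $C'$ has definite relative size.

On the right branch, $G'$ vanishes at $0$, is at least $1$ at the fixed endpoint, and has no interior local minimum because $SG<0$. So $x-G(x)$ first increases and then decreases. It is $\gtrsim1$ at $0$, by Step 1. If the return time of $C'_-$ exceeds $2$, it is at least $|G(C'_-)|\gtrsim1$ at $G(0^-)$. It is then $\gtrsim1$ in between, which bounds the return time. The other branch is symmetric.

*Step 3.* The return map to $C_k$ has bounded derivative. By Steps 1 and 2, the number of blocks is therefore bounded, and their limits are nonconstant, so they preserve $\mathbb H$. Consequently, for $z\in\overline D\cap\overline{\mathbb H}$, the value $g_+^\infty(z)$ is real only if $z$ and all its intermediate images are real. Then $z$ lies in the limit of the real domain $[v_+,s]$ of $g_+$. So the real accumulation points of $U_+$ lie in $[0,g_+^\infty(\min(s,u))]$.

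We know that $|v_+|\gtrsim1$, and that these accumulation points lie in $I$. It therefore suffices to show that $s-g_+(s)\gtrsim1$ when $s$ is bounded.

Write $s=c_j^-$, with $j<m_-$. The point $g_+(s)<s$ is a preimage of $0$ of order $m_+-j$. The interval $V=(g_-(0),0)$ contains no preimage of $0$ of order less than $m_-+m_+$. Hence $f^j(V)\subset(g_+(s),s)$. By Step 2, a map with bounded derivative sends $f^j(V)$ onto $(0,v_-)$. So $s-g_+(s)\gtrsim v_-\gtrsim1$.

Thus $U_+$ stays in a compact subset of the limiting slit domain, and the same holds for $U_-$. Hence $\operatorname{mod}(U_\pm,F_\pm(U_\pm))$ is bounded below, which proves (b). ∎
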